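# Crossing the threshold: Critical relaxation in a disordered, symmetric zero range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric zero range process on a ring of $L$ sites, with quenched hopping rates of density $f(w)\propto (w-c)^n$. Barma and Jain argued that in the aggregate phase the relaxation time grows as $L^{2+1/(n+1)}$ for $n>1$, and left the anomalous regime $n<1$ open. We determine the total variation relaxation time uniformly from the critical window to arbitrarily high density. If $Q$ is the mass in excess of the condensation threshold, this time is of order $L^{1+1/(n+1)}Q_++L^{1+2/(n+1)}$ for $n<1$, and $L^{1+1/(n+1)}Q_++L^2\log L$ for $n>1$. For $n<1$ the critical point therefore has its own dynamic exponent, $z_c=(n+3)/(n+1)$. We prove that on this time scale the mass profile converges to a non-Gaussian, infinite-dimensional diffusion, both at criticality and in the aggregate phase. In the critical window the whole relaxation curve converges, and there is no cutoff.

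## I. Introduction

A few exceptional sites can control the motion of a whole disordered system. For independent particles, such sites act as traps and can make diffusion anomalous [1]. For interacting particles they can also drive a phase transition. The two effects then act together, and it is not evident which of them sets the time needed to reach equilibrium.

The zero range process [2] is a natural setting for this question, because its steady state is explicit. With random site rates it condenses: above a critical density $\rho_c$, the excess mass collects at the slowest site [3]. Barma and Jain [4] studied the symmetric process on a ring. Using local equilibrium and simulations, they obtained the dynamic exponent $z=2+1/(n+1)$ for $\rho>\rho_c$ and $n>1$. For $n<1$ their effective diffusion constant vanishes, and they asked how the system relaxes in that case. The review [5] gives a scaling argument for the same exponent. For the driven process, Jain and Barma [6] found a change in the critical dynamics at $n=1$, and left the class $n<1$ uncharacterized. More recently, anomalous critical fluctuations were studied in a model without disorder [7], where the disordered case was again raised.

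Rigorous work on the disordered process has mainly concerned convergence to invariant measures and hydrodynamics on the infinite line [8]. Without disorder, the spectral gap is known on tori [9], and sharp mixing times are known on the ring [10] and the complete graph [11]. Heavily loaded queueing networks, of which this process is an example, converge to reflected Brownian motions when the number of stations is fixed [12]. A mean field limit for many stations is treated in [13].

Here we follow the relaxation time through the transition. Theorem 1 gives its order as a function of both size and mass, with the exponent of [4] as a special case. Theorem 2 identifies the dynamics in the anomalous regime.

Section II defines the model and collects its static properties. Section III gives a qualitative picture of the relaxation and then proves Theorem 1. Section IV proves Theorem 2 and ends with some open questions.

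## II. The model and its steady state

There are $M$ particles on a ring of $L$ sites. In the configuration $\eta$, site $k$ sends a particle to each neighbour at rate $u_k=w_k1\{\eta_k>0\}$. The $w_k$ are independent, with density

$$f(w)=\frac{(n+1)(w-c)^n}{(1-c)^{n+1}},\qquad c\le w\le 1,\quad 0<c<1,\quad n>0 .$$

Put $\alpha=n+1$ and $a=L^{1/\alpha}$. We label the slowest site $0$ and call the sites $1,\dots,L-1$ the *bulk*. The $j$th slowest site is $k_j$, and $g_j=w_{k_j}-w_0$.

We realize the disorder for all $L$ on one probability space. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit Poisson process, and let $x_2,x_3,\dots$ be independent and uniform on $(0,1)$. Take $w_{k_j}=c+(1-c)(\Gamma_j/\Gamma_{L+1})^{1/\alpha}$, where $k_j$ is the rank of $x_j$ among $x_2,\dots,x_L$. For each $L$ this gives the correct law. By the law of large numbers, almost surely there is a finite $C_0$ such that, for all large $L$,

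$$C_0^{-1}(j/L)^{1/\alpha}\le g_j\le C_0(j/L)^{1/\alpha}\quad(2\le j\le L),\qquad \min(k_2,L-k_2)\ge L/C_0 . \tag{1}$$

Moreover,

$$k_j/L\to x_j,\qquad ag_j/c\to y_j:=\frac{1-c}{c}\bigl(\Gamma_j^{1/\alpha}-\Gamma_1^{1/\alpha}\bigr). \tag{2}$$

We fix such a realization and a number $\kappa\ge1$, and take $L$ large. The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $n,c,C_0,\kappa$. Thus estimates of order hold in the original model with probability as close to one as desired, if their constants are large enough.

For a vector $d$, let $S(d)$ and $|d|$ be the sums of $d_k$ and $|d_k|$ over the bulk. Let $\nu_v$ be the product of geometric laws with ratios $v/w_k$ on the bulk, and put $\nu=\nu_{w_0}$. The steady state $\pi_M$ is reversible and has weights $\prod_kw_k^{-\eta_k}$. Its bulk law is therefore $\nu(\,\cdot\mid S\le M)$. Writing $\delta_k$ for one particle at $k$, we have

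$$E_M[u_kF(\eta)]=v_ME_{M-1}F(\eta+\delta_k),\qquad v_M=w_0\,\pi_M(\eta_0>0). \tag{3}$$

The threshold of the sample, its width and the excess mass are

$$M_c=\nu(S)=\sum_{j\ge2}\frac{w_0}{g_j},\qquad s^2=\operatorname{Var}_\nu S=\sum_{j\ge2}\frac{w_0w_{k_j}}{g_j^2},\qquad Q=M-M_c .$$

By (1), $M_c\asymp L$ and

$$s^2\asymp a^2\ \ (n<1),\qquad s^2\asymp L\log L\ \ (n=1),\qquad s^2\asymp L\ \ (n>1). \tag{4}$$

In particular $s\gtrsim a$. We call the range $|Q|\le\kappa s$ the *critical window*.

To relate $M_c$ to $\rho_c=c(n+1)/[n(1-c)]$, note that

$$0\le M_c-\sum_{j\ge2}\frac{c}{w_{k_j}-c}\le(w_0-c)\sum_{j\ge2}g_j^{-2}=O(s^2/a).$$

The variables $c/(w_k-c)$ are independent, with mean $\rho_c$ and tail index $\alpha$. Hence, in probability, $M_c=\rho_cL+o(L)$ for every $n$, and $M_c=\rho_cL+O(a)$ for $n<1$. So for $n<1$ the density $\rho_c$ lies in the critical window, with probability close to one if $\kappa$ is large.

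Lowering the fugacity by $\varepsilon$ removes the mean mass

$$B(\varepsilon)=M_c-\nu_{w_0-\varepsilon}(S)=\sum_{j\ge2}\frac{\varepsilon w_{k_j}}{g_j(g_j+\varepsilon)} .$$

We have $B(\varepsilon)\lesssim\varepsilon s^2$ for $\varepsilon>0$, and $|B(\varepsilon)|\asymp|\varepsilon|s^2$ for $|\varepsilon|\le g_2/2$. For $n<1$, splitting the sum at $j=x^\alpha$ gives

$$B(x/a)\asymp a\,x^n,\qquad 1\le x\le ca/2. \tag{5}$$

We shall run several copies of the process together. In the *basic coupling*, each site has a left and a right Poisson clock, and all copies use the same clocks. This preserves the order $\eta\le\zeta$, and $\sum_k(\zeta_k-\eta_k)_+$ never increases.

We also use *open* processes, in which site $0$ is a reservoir that absorbs particles and emits them at rate $v$ to each side. The steady state is then $\nu_v$. To change the emission rate of site $0$, we thin its clocks or add further ones.

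Throughout, $\sigma$ is a stationary open process with $v=w_0$. By the Harris inequality, $\nu_v(\,\cdot\mid S\le M)$ is stochastically smaller than $\nu$ for $v\le w_0$. A closed process with this bulk law can thus be started below $\sigma$ in the bulk, and it then stays below $\sigma$.

**Lemma 1.** *There is $p\gtrsim1$ such that, whenever $Q\ge-\kappa s$,*
$$\nu(S\le M-s)\ge p,\qquad \pi_M(\eta_0=0)\le 1/(ps).$$

*Proof.* Take $\varepsilon=x/s$ with $x$ large and fixed. Then $B(\varepsilon)\gtrsim x^{\min(n,1)}s$. For $n<1$ this is (5), and for $n\ge1$ it holds because $a/s\to0$, so that $\varepsilon\le g_2/2$. Choose $x$ with $B(\varepsilon)\ge(\kappa+3)s$. Under $\nu_{w_0-\varepsilon}$ the variance of $S$ is at most $s^2$, so $S\le M-s$ with probability at least $3/4$.

For geometric laws with ratios $q'<q$, the density of the first with respect to the second has squared $L^2$ norm

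$$1+\frac{(q-q')^2}{(1-q)(q-q'^2)}\le\exp\frac{(q-q')^2}{q(1-q)^2}.$$

The product over the bulk is at most $\exp(\varepsilon^2s^2/w_0^2)$. The Cauchy–Schwarz inequality gives the first claim, with $p=\frac9{16}e^{-x^2/c^2}$.

By the basic coupling, $\pi_{M'}(\eta_0=0)=\nu(S=M')/\nu(S\le M')$ is nonincreasing in $M'$. Summing over $M-s\le M'\le M$ gives the second claim. ∎

In particular the bulk law of $\pi_M$ is at most $\nu/p$. Kolmogorov's inequality then yields

$$\pi_M\bigl(O(\eta)>\lambda s\bigr)\le\frac1{p\lambda^2},\qquad O(\eta):=\max_k\Bigl|\sum_{l=1}^k\bigl(\eta_l-\nu(\eta_l)\bigr)\Bigr| . \tag{6}$$

By Chebyshev's inequality, the same bound holds for $|\sum_k\varphi_k(\eta_k-\nu(\eta_k))|$, for any bulk weights $\varphi_k\in[0,1]$.

## III. Approach to the steady state

Let $d_L(t)$ be the total variation distance between the law at time $t$ and $\pi_M$, maximized over initial configurations. The relaxation time is $t_{\rm mix}=\inf\{t:d_L(t)\le1/4\}$.

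We begin with a qualitative picture, which is not used in the proofs. Two slow sites at distance of order $L$ exchange particles at a rate of order $1/L$, with a bias of order $g_2/L\asymp1/(La)$. Moving an excess $Q$ from one to the other thus takes a time $LaQ$.

The background must also be filled. A fugacity deficit $\varepsilon$ corresponds to a missing mass $B(\varepsilon)$ and draws a current $\varepsilon/L$, so halving it takes a time $LB(\varepsilon)/\varepsilon$. For $n>1$ each halving costs $L^2$, and about $\log L$ of them are needed. For $n<1$ the cost is $L^2\varepsilon^{n-1}$. The last halving, at $\varepsilon\sim1/a$, then dominates and takes a time $La^2$.

**Theorem 1.** *Uniformly over $M\ge M_c-\kappa s$,*

$$t_{\rm mix}\asymp L^{1+\frac1{n+1}}\,Q_++\begin{cases}L^{1+\frac2{n+1}},&0<n<1,\\ L^2\log L,&n>1.\end{cases}$$

*For $n=1$, $\;L^{3/2}Q_++L^2\log L\lesssim t_{\rm mix}\lesssim L^{3/2}Q_++L^2\log^2L$.*

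If $Q=L^\chi$, the dynamic exponent is

$$z=1+\max\Bigl\{\chi+\frac1{n+1},\ \frac2{n+1},\ 1\Bigr\}.$$

A fixed density above $\rho_c$ has $\chi=1$, and $z=2+1/(n+1)$ for every $n>0$. At $\rho=\rho_c$ and $n<1$, the exponent is $z_c=(n+3)/(n+1)$.

### A. Comparing two copies

Let $d$ be the difference of two configurations in the bulk. Put $d_0=-S(d)$ and $h_k=\sum_{l=1}^kd_l$ for $0\le k<L$. With $\bar h$ the average of the $h_k$, define

$$\|d\|^2=\sum_{k=0}^{L-1}(h_k-\bar h)^2 .$$

A single particle has norm at most $\sqrt L/2$, so $\|d\|\le\sqrt L\,|d|/2$. We write $\mathcal L$ for the generator.

**Lemma 2.** *Run two copies, open or closed, under the basic coupling. Suppose that site $0$ currently emits to each side at rate $r$ in the first copy alone, and at rate $r'$ in the second alone. Then*

$$\mathcal L\|d\|^2\le2r\bigl(1+S(d)\bigr)+2r'\bigl(1-S(d)\bigr).$$

*For closed copies with equal rates and masses, $E\|d(t)\|^2\le\|d(0)\|^2$.*

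*Proof.* Suppose that only the first copy emits from $k$. Up to a common shift of the $h_l$, a right jump lowers $h_k$ by one and a left jump raises $h_{k-1}$ by one. The two changes of $\|d\|^2$ add up to $-2d_k+2(1-1/L)\le2(1-d_k)$. For the second copy the bound is $2(1+d_k)$.

At a bulk site, the first case requires $d_k\ge1$ and the second requires $d_k\le-1$. These sites therefore contribute nothing positive. For closed copies with equal rates and masses, the same holds at site $0$. ∎

For closed copies $\eta,\zeta$ of equal mass, let $N=\sum_{k=0}^{L-1}(\zeta_k-\eta_k)_+$.

**Lemma 3.** *Under the basic coupling,*
$$E\int_0^\infty w_01\{\eta_0=0<\zeta_0\}\,dt\le LN(0)/4 .$$

*Proof.* Join $\eta(0)$ to $\zeta(0)$ by $N(0)$ displacements of one particle, and run all the intermediate copies. The indicator is at most the sum of those for consecutive copies. So we may assume that $\eta=\xi+\delta_X$ and $\zeta=\xi+\delta_Y$.

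Until they meet, $X$ and $Y$ make symmetric nearest neighbour steps, one at a time. Their separation is a time-changed simple random walk, so the expected total number of steps is at most $L^2/4$.

A step of $Y$ changes $Y(L-Y)$ by $L-1$ if $Y=0$, and by $-1$ on average otherwise. If $J$ is the number of steps of $Y$ from $0$, it follows that $L\,EJ\le L^2/4+L^2/4$. The integral in the lemma has mean $EJ/2$. ∎

### B. Filling and draining

The next estimate is the main tool. It compares the process with a stationary one whose fugacity is shifted by $\varepsilon$. It is a stochastic analogue of the $H^{-1}$ energy inequality for nonlinear diffusion [14].

**Lemma 4.** *Let $\Omega$ be an event determined at time $0$. Let $K\ge1$ and $LK\le\varepsilon T$.*

*(a) Suppose $|Q|\le\kappa s$ and $0<\varepsilon\le c/2$. Let $\eta$ be arbitrary and let $\zeta\le\sigma$ be stationary, both closed with $M$ particles. If $N(0)\le K$ on $\Omega$, then*

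$$E[N(T);\Omega]\lesssim\Bigl(B(\varepsilon)+\frac{LK^2}{\varepsilon T}\Bigr)P(\Omega)+sP(\Omega)^{1/2}+\frac K{\varepsilon T}E[I;\Omega]. \tag{7}$$

*Here $I=\int_0^T1\{\zeta_0=0\}\,dt$, and $EI\lesssim T/s$.*

*(b) Suppose $0<\varepsilon\le g_2/2$. Let $\xi\ge\sigma$ be open with $v=w_0$, and put $V=S(\xi-\sigma)$. If $V(0)\le K$ on $\Omega$, then (7) holds for $V$, with $\varepsilon s^2$ in place of $B(\varepsilon)$ and without the last term.*

*Proof.* (a) The bound on $EI$ is Lemma 1. Let $\zeta'$ be a stationary closed process with $M$ particles in which site $0$ has rate $w_0-\varepsilon$. Its bulk law is $\nu_{w_0-\varepsilon}(\,\cdot\mid S\le M)$, so we may take $\zeta'\le\sigma$ in the bulk. Put

$$\xi=\min(\eta,\zeta),\qquad d=\zeta'-\xi,\qquad W=1+\zeta'_0+|\zeta-\zeta'| .$$

Then $|d|\le N+W$ and $S(d)=N+\xi_0-\zeta'_0$. Also $W\le1+M+2S(\sigma)-S(\zeta)-2S(\zeta')$. By Lemma 1, these three bulk masses differ from $M_c$, $M_c$ and $M_c-B(\varepsilon)$ by at most $Cs$ in root mean square. Hence at every time

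$$E[W;\Omega]\le2B(\varepsilon)P(\Omega)+CsP(\Omega)^{1/2}. \tag{8}$$

The process $\xi$ follows the zero range dynamics, except that it gains a particle whenever $N$ drops. Let $\mathcal L_0$ give the drift without these gains. In Lemma 2 there are three cases.

- If $\xi_0>0$ and $\zeta_0'>0$, then $r=0$ and $r'=\varepsilon$.
- If $\xi_0>0=\zeta_0'$, then $r=0$, $r'=w_0\ge\varepsilon$ and $S(d)\ge1$.
- If $\xi_0=0$, then $r\le w_0-\varepsilon$, $r'=0$ and $S(d)\le N$.

In each case,

$$\mathcal L_0\|d\|^2\le-2\varepsilon(N-W)+2w_0(N+1)1\{\xi_0=0\}. \tag{9}$$

Let $R=(\|d\|^2+LK^2)^{1/2}$. On $\Omega$ we have $\sqrt LK\le R\le\sqrt L(3K+W)/2$. Considering $W\le K$ and $W>K$ separately gives $N/R\ge(N-W)/(2\sqrt LK)$. By concavity of the square root,

$$\mathcal L_0R\le\frac{\varepsilon(3W-N)}{2\sqrt LK}+\frac{2w_0}{\sqrt L}1\{\xi_0=0\}.$$

There are at most $K$ gains, and each raises $R$ by at most $\sqrt L/2$. Further, $\xi_0=0$ implies $\zeta_0=0$ or $\eta_0=0<\zeta_0$. Now integrate over $[0,T]$, using $R(T)\ge0$, the monotonicity of $N$ and Lemma 3. The result is

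$$E[N(T);\Omega]\le\frac3T\int_0^TE[W;\Omega]\,dt+\frac{LK}{\varepsilon T}E[5K+W(0);\Omega]+\frac{4K}{\varepsilon T}E[I;\Omega].$$

With (8), this proves (7).

(b) Let $\sigma'\ge\sigma$ be stationary and open, with $v=w_0+\varepsilon$. Put $d=\xi-\sigma'$ and $W=1+S(\sigma'-\sigma)$. Then $|d|\le V+W$, and (8) holds with $C\varepsilon s^2$ in place of $B(\varepsilon)$. Lemma 2 gives $\mathcal L\|d\|^2\le-2\varepsilon(V-W)$. Since $V$ is nonincreasing, the same calculation applies. ∎

**Lemma 5 (filling).** *In the setting of Lemma 4(a), the following hold for every initial state of $\eta$.*

*(a) Let $n<1$. For all $t,\delta>0$ there is $\lambda$, independent of $L$, such that $P\bigl(N(tLa^2)>\lambda a\bigr)\le\delta$.*

*(b) Let $n\ge1$. Then $EN(t)\lesssim s$ for $t\ge CLs^2\log L$.*

*Proof.* (a) Fix $1<\gamma<1/n$ and put

$$K_i=2^ia,\qquad\varepsilon_i=2^{\gamma i}/a,\qquad T_i=La^2\,2^{-(\gamma-1)i/2}.$$

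Since $N\le M\lesssim L$, only levels with $2^i\lesssim L/a=a^n$ are needed. For these, $\varepsilon_i\lesssim a^{n\gamma-1}\to0$. By (5), (7) and Markov's inequality,

$$P\bigl(N(0)\le K_i,\ N(T_i)>K_i/2\bigr)\lesssim2^{-(1-n\gamma)i}+2^{-(\gamma-1)i/2}+2^{-i}+2^{-\gamma i}.$$

Apply this on successive time intervals, from the top level down to a level $i_0$. The failure probabilities and the durations $T_i/(La^2)$ are both summable in $i$. For large $i_0$ their sums are below $\delta$ and $t$.

(b) For $i\ge1$ let $K_i=2^is$ and $\Omega_i=\{K_i/2<N(0)\le K_i\}$. Take $\varepsilon_i=\theta K_i/s^2$ and $T=Ls^2/\theta^2$, with $\theta$ a small constant. Nonempty $\Omega_i$ have $K_i\lesssim L\lesssim s^2$, so $\varepsilon_i\le c/2$. Use

$$sP(\Omega_i)^{1/2}\le\theta K_iP(\Omega_i)+\frac{s^2}{\theta K_i}$$

and sum (7) over $i$. This gives $EN(T)\le C\theta\,EN(0)+Cs/\theta$. Fix $\theta$ with $C\theta\le1/2$ and iterate $O(\log L)$ times. ∎

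Put $t_*=Ls^2$ for $n<1$, and $t_*=Ls^2\log L$ for $n\ge1$.

**Lemma 6 (draining).** *Take the setting of Lemma 4(b), with $K_0\ge s$ and $\delta>0$. There is $\lambda$, independent of $L$ and $K_0$, such that*
$$P\bigl(V(0)\le K_0,\ V(t)>\lambda s\bigr)\le\delta\qquad\text{for }t\ge\lambda(LaK_0+t_*).$$

*Proof.* Let $\Lambda$ be large and $K_*=\Lambda s^2g_2$. At each level $K=2^{-i}K_0\ge K_*$, use $\varepsilon=g_2/2$ and $T=\Lambda L(KK_0)^{1/2}/\varepsilon$. Since $s\lesssim s^2g_2$, the probability that $V$ starts at most $K$ and ends above $K/2$ is

$$\lesssim\frac{s^2g_2}K+\frac1\Lambda\Bigl(\frac K{K_0}\Bigr)^{1/2}.$$

These probabilities sum to $O(1/\Lambda)$, and the durations sum to $O(\Lambda LaK_0)$. Outside these failures, $V\le K_*$ at the end.

For $n<1$ we have $K_*\asymp\Lambda s$ and are done. For $n\ge1$, repeat the proof of Lemma 5(b) on the event $V\le K_*$. Choosing $\theta\le1/(4\Lambda)$ ensures that $\varepsilon_i\le g_2/2$. ∎

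### C. Coalescence

Once two mass profiles are close, we make them coincide by letting the area between their height functions fluctuate. This idea comes from Lacoin's work on exclusion [10]. The version below needs no ordering and loses no logarithm.

**Lemma 7.** *Let $Q\ge-\kappa s$. Let $\eta,\zeta$ be closed processes with $M$ particles, where the law of $\zeta(0)$ is at most $b\pi_M$. Let $D,y\ge1$ and $x\ge1/D$, and suppose that*

- *$\|\eta(0)-\zeta(0)\|\le x\sqrt LD$, except with probability $\beta$;*
- *$P(O(\eta(t))>D)+P(O(\zeta(t))>D)$ has average at most $\beta$ over $[0,T]$.*

*Then the total variation distance between the two laws at time $T$ is at most*

$$2\beta+\frac{2x}y+Cy^{3/2}x^{1/2}\frac{LD^2}T+b\,o(1),$$

*where $o(1)\to0$ as $L\to\infty$.*

*Proof.* Choose integers $h_k$, $k\in\mathbb Z_L$, with $h_k-h_{k-1}=\eta_k-\zeta_k$ and with average in $[-\frac12,\frac12]$. Update $h_k$ by $\pm1$ whenever a particle crosses the bond $(k,k+1)$. On this bond the copies share their clocks if $h_k=0$, and use independent clocks otherwise.

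The area $A=\sum_k|h_k|$ has jumps $\pm1$, and the copies coincide once $A=0$. Except with probability $\beta$, we have $A(0)\le2xLD$. With $U_k=u_k(\eta)-u_k(\zeta)$, the drift of $A$ is

$$\sum_k\Bigl[U_k(\operatorname{sgn}h_{k-1}-\operatorname{sgn}h_k)+|U_k|\bigl(1\{h_{k-1}=0\}+1\{h_k=0\}\bigr)\Bigr].$$

A nonzero $U_k$ has the sign of $h_k-h_{k-1}$, so every term is nonpositive. Thus $A$ is a supermartingale. From $A(0)\le 2xLD$ it reaches $yLD$ with probability at most $2x/y$. If $q$ is its total jump rate, then for $A\ge1$

$$\mathcal L\sqrt A\le-qA^{-3/2}/8. \tag{10}$$

To bound $q$ from below, let $J=\{k:h_k\ne0\}$. Each site of $J$ occupied by $\zeta$ contributes at least $c$ to $q$. So does each maximal arc of $J$, when $J$ is not the whole ring, since the two copies differ at its first site.

Call $\zeta$ *good* if every nonempty set $J$ has at least $\theta|J|^{3/2}L^{-1/2}$ arcs, or at least that many occupied sites. We claim that $\pi_M(\text{good})\to1$ for a small constant $\theta$. Sets of size $j\le L^{1/3}$ satisfy the condition automatically. For larger $j$, put $m=\theta j^{3/2}L^{-1/2}$. The number of sets with fewer than $m$ arcs is at most

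$$2\bigl(eL/2m\bigr)^{2m}\le2e^{cj/20}$$

when $\theta$ is small, because $z^{1/2}\log(1/z)$ is bounded for $z=j/L\le1$. Under $\nu$, the bulk sites are occupied independently with probability at least $c$. By Chernoff's bound, a given set has fewer than $m$ occupied sites with probability at most $e^{-c(j-1)/8}$. Summing over sets and over $j$, and dividing by $p$, proves the claim.

Suppose now that $\zeta$ is good, both values of $O$ are at most $D$, and $0<A<yLD$. Then $\max|h_k|\le A/L+4D\le5yD$, so $|J|\ge A/(5yD)$. Hence (10) gives

$$-\mathcal L\sqrt A\gtrsim(yD)^{-3/2}L^{-1/2}.$$

The expected time spent in such states is therefore at most $C(yD)^{3/2}L^{1/2}(2xLD)^{1/2}$. The expected time in $[0,T]$ during which $\zeta$ is not good, or a value of $O$ exceeds $D$, is at most $(\beta+b\,o(1))T$. Markov's inequality completes the proof. ∎

*Proof of the upper bounds in Theorem 1.* Fix a small $\delta$. Put $M'=\min(M,\lceil M_c\rceil)$, and choose $\eta'\le\eta$ with $M'$ particles. Let $\zeta$ and $\zeta^*$ be stationary with $M'$ and $M$ particles, both below $\sigma$ in the bulk.

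By Lemma 5, after a time $O(t_*)$ the discrepancy $N$ between $\eta'$ and $\zeta$ is at most $\lambda s$, except with probability $\delta$. At that time start the open process $\xi$ from $\max(\eta,\sigma)$. It stays above $\eta$ in the bulk, and initially

$$V\le M-M'+N\le Q_++\lambda s .$$

By Lemma 6, $V=O(s)$ after a further time $O(LaQ_++t_*)$, except with another probability $\delta$. Now

$$|\eta-\zeta^*|\le V+N+S(\sigma-\zeta)+S(\sigma-\zeta^*),$$

and the last two terms have mean $O(s)$ by Lemma 1. So $|\eta-\zeta^*|=O(s)$, except with probability $3\delta$.

Under the basic coupling this bound persists, up to a factor $2$. Together with (6), it verifies the hypotheses of Lemma 7 with $b=x=1$, $\beta=O(\delta)$ and $D$ a large multiple of $s$. Take $y=1/\delta$, and take $T$ to be a large multiple of $Ls^2$. The distance from $\pi_M$ is then $O(\delta)$. Thus $t_{\rm mix}\lesssim LaQ_++t_*$, and (4) gives the stated bounds. ∎

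### D. Lower bounds

Let $\varphi$ be linear on the two arcs between $0$ and $k_2$, with $\varphi_0=0$ and $\varphi_{k_2}=1$. Put $Z=\sum_k\varphi_k\eta_k$.

*The bound $La^2$.* By (1), $Z$ has Dirichlet form $O(1/L)$. Under $\nu$, the mass at $k_2$ is independent of the others and takes no value with probability above $C/a$. By Lemma 1, for small $\theta$ every interval of length $\theta a$ contains $Z$ with $\pi_M$-probability at most $1/2$. Hence $\operatorname{Var}Z\gtrsim a^2$, and the spectral gap is $O(1/(La^2))$. Since $t_{\rm mix}$ is at least $\log2$ divided by the gap [15], we obtain $t_{\rm mix}\gtrsim La^2$.

*The bound $LaQ_+$.* We may assume that $Q/s$ exceeds a large constant, since otherwise this term is dominated by the other lower bounds. Let $b=\lfloor Q\rfloor$, let $\zeta$ be stationary with $M-b$ particles, and start from $\eta=\zeta+b\delta_{k_2}$. We have exactly

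$$\frac d{dt}EZ(\eta)=-\Bigl(\frac1{k_2}+\frac1{L-k_2}\Bigr)E(u_{k_2}-u_0). \tag{11}$$

The effective diffusion constant of [4] does not enter (11). This is why its vanishing for $n<1$ leaves $z$ unchanged at fixed $\rho>\rho_c$.

Since $\eta\ge\zeta$, Lemma 1 gives $E(u_{k_2}-u_0)\le g_2+C/s\lesssim1/a$. The nonnegative variable $b-Z(\eta)+Z(\zeta)$ thus has mean $O(t/(La))$. At time $t=\theta Lab$, with $\theta$ small, $Z(\eta)-Z(\zeta)\ge b/2$ with probability at least $7/8$.

Under both $\pi_M$ and $\pi_{M-b}$, we have $|Z-\nu(Z)|<b/4$ with probability at least $7/8$. The event $Z\ge\nu(Z)+b/4$ therefore shows that $d_L(t)\ge5/8$.

*The bound $L^2\log L$ for $n\ge1$.* We use a sine test function, as in Wilson's method [16]. Start with all particles at $0$. Then $\eta\le\xi\le\sigma$ in the bulk, where $\xi$ is the open process with $v=w_0$ started empty. Put

$$\psi_k=\sin(\pi k/L),\qquad\omega=2-2\cos(\pi/L),\qquad Y=\sum_k\psi_k(\sigma_k-\xi_k).$$

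Then $\mathcal LY=-\omega\sum_k\psi_kw_k1\{\xi_k=0<\sigma_k\}\ge-\omega Y$. The martingale part of $Y$ has quadratic variation rate $O(1/L)$. So $Y(t)$ is at least $e^{-\omega t}Y(0)$ plus a centred variable of variance $O(1/(L\omega))=O(L)$.

With probability tending to one, $Y(0)\gtrsim L$. At time $t=(\log L)/(4\omega)$, it follows that $\sum_k\psi_k\eta_k$ lies below its $\nu$-mean by at least a constant times $L^{3/4}$. Under $\pi_M$ the deviation is $O(s)=o(L^{3/4})$. Thus $d_L(t)\to1$, and Theorem 1 is proved. ∎

## IV. The anomalous regime

From now on $0<n<1$. The mass fluctuations are then carried by the slowest sites, each of which holds a mass of order $a$ and empties from time to time. A linear expansion about the mean profile cannot describe this. We now construct the limit that does.

Suppose that $Q/a\to\mu\in(-\infty,\infty]$. The value $\mu=\infty$ includes the whole aggregate phase. Let $\mathcal H$ be the space of functions in $L^2(0,1)$ with mean zero, and put $e_x(z)=1\{z\ge x\}-(1-x)$. The rescaled cumulative mass profile is

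$$H^L(\eta)=\frac1a\sum_{j=2}^L\bigl(\eta_{k_j}-\nu(\eta_{k_j})\bigr)e_{k_j/L}\in\mathcal H .$$

For given $M$ it determines $\eta$. Distances in $\mathcal H$ are those of Lemma 2 divided by $a\sqrt L$. We measure time in units of $\tau=La^2/c$, and write $P^L_t$ and $\Pi_L$ for the semigroup and steady state of $H^L$.

With $x_j,y_j$ as in (2), let $m_2,m_3,\dots$ be independent exponential variables with means $1/y_j$. Define

$$H=\sum_{j\ge2}(m_j-1/y_j)e_{x_j},\qquad m_1=\mu-\sum_{j\ge2}(m_j-1/y_j).$$

Both series converge, since $y_j\asymp j^{1/\alpha}$ and $\alpha<2$. Condition on $m_1>0$, and let $\Pi$ be the law of $H$. It is not Gaussian: the jump of $H$ at $x_j$ is random but bounded below.

A *cylinder function* is a bounded smooth function, with bounded derivatives, of finitely many Fourier coefficients of $H$. For such $F$ put

$$\mathcal E(F)=\int\|\nabla F\|_{\mathcal H}^2\,d\Pi .$$

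**Theorem 2.** *The measure $\Pi$ has full support and $\mathcal E$ is closable. Its semigroup is given by Markov kernels $P_t(H,\cdot)$ that are weakly continuous in $H$.*

*(a) If $H^L(\eta(0))\to H$ in $\mathcal H$, then the finite-dimensional distributions of $H^L(\eta(t\tau))$ converge to those of the Markov process with kernels $P_t$ started at $H$.*

*(b) If $\mu<\infty$, then for every $t>0$*

$$d_L(t\tau)\longrightarrow d(t):=\sup_{H\in\mathcal H}\|P_t(H,\cdot)-\Pi\|_{\rm TV}.$$

*Moreover $0<d(t)<1$ for all $t>0$, and $d(t)\to0$ as $t\to\infty$. In particular there is no cutoff: the distance does not fall abruptly from $1$ to $0$.*

Informally, $H$ is driven by space–time white noise and is reflected whenever one of the infinitely many masses $m_j$ vanishes. Gradient diffusions for general log-concave measures were constructed by Ambrosio, Savaré and Zambotti [17]. Our proof takes from that setting the use of a Lipschitz bound on the semigroup, and combines it with Mosco's variational method [18]. We give the argument in full.

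### A. The limiting steady state

Under $\nu$, any finite collection of the masses $\eta_{k_j}/a$ converges to the corresponding independent exponentials. The terms with $j>J$ contribute at most $C\sum_{j>J}j^{-2/\alpha}$ to the variances of $H^L$ and $S/a$, uniformly in $L$. The conditioning event has probability at least $p$, and its limit has a null boundary. Hence, under both $\pi_M$ and $\pi_{M-1}$,

$$\bigl(H^L,\ \eta_0/a,\ \eta_{k_2}/a,\dots,\eta_{k_J}/a\bigr)\Longrightarrow(H,m_1,m_2,\dots,m_J). \tag{12}$$

Since $\alpha>1$, almost surely $\sum_{x_j\in U}1/y_j=\infty$ for every interval $U$. So finitely many $m_j>0$ with $x_j\in U$ can be chosen to give terms $m_j-1/y_j$ of one sign and any prescribed sum. Using short intervals, we can approximate any step function by $H$. Using one more interval next to $1$, where $e_x$ is small, we can make $m_1$ positive. The terms of large index are small with probability close to one. This proves that $\Pi$ has full support.

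Consider vector fields

$$G=\sum_{j=2}^JG_je_{x_j},\qquad G_j=\vartheta(m_1)\vartheta(m_j)F_j(H).$$

Here the $F_j$ are cylinder functions, and $\vartheta$ is smooth, vanishes on a neighbourhood of $(-\infty,0]$, and equals $1$ for large arguments, including $\infty$. Let $\partial_j$ be the derivative along which $m_j$ increases and $m_1$ decreases at unit speed. Integration by parts in $m_j$ gives

$$E\langle\nabla F,G\rangle=E[F\,G^*],\qquad G^*=\sum_j(y_jG_j-\partial_jG_j). \tag{13}$$

The $x_j$ are dense, and we may let $\vartheta\uparrow1$ on $(0,\infty)$. So these fields approximate every element of $L^2(\Pi;\mathcal H)$. It follows from (13) that $\mathcal E$ is closable, and (13) extends to the domain of the closure.

This domain contains every bounded Lipschitz function. Indeed, projection and mollification approximate such a function by cylinder functions with uniformly bounded gradients.

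### B. Convergence of the dynamics

We regard functions on $\mathcal H$ as functions of the configuration through $H^L$. By (3), the Dirichlet form of $P_t^L$ is

$$\mathcal E_L(F)=\tau v_ME_{M-1}\sum_{k=0}^{L-1}D_k^2,\qquad D_k=F(\xi+\delta_{k+1})-F(\xi+\delta_k).$$

Lemma 1 gives $v_M\to c$. For a cylinder function, uniformly in $\xi$ and $k$,

$$D_k=-\frac{\nabla F(H^L(\xi))(k/L)+o(1)}{aL}.$$

Hence (12) yields

$$\mathcal E_L(F)\to\mathcal E(F). \tag{14}$$

Next let $\Phi_L$ be uniformly bounded and uniformly Lipschitz on $\mathcal H$, with pointwise limit $\Phi$. The convergence is then uniform on compact sets. We claim that

$$\liminf\mathcal E_L(\Phi_L)\ge\mathcal E(\Phi). \tag{15}$$

Evaluate a field $G$ on configurations through the variables in (12), and consider

$$Y_L=a\,E_{M-1}\sum_jG_j(\xi)\bigl[\Phi_L(\xi+\delta_{k_j})-\Phi_L(\xi+\delta_0)\bigr].$$

Since $\sum_kD_k=0$, the bracket equals $-\sum_kD_k\,e_{k_j/L}(k/L)$. The Cauchy–Schwarz inequality gives

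$$Y_L^2\le\mathcal E_L(\Phi_L)\bigl(E\|G\|_{\mathcal H}^2+o(1)\bigr).$$

On the other hand, (3) and the factors $\vartheta$ give

$$Y_L=\frac a{v_M}\sum_jE_M\Bigl[\Phi_L(\eta)\bigl(w_{k_j}G_j(\eta-\delta_{k_j})-w_0G_j(\eta-\delta_0)\bigr)\Bigr].$$

By (2), (12) and Taylor's formula, this tends to $E[\Phi G^*]=E\langle\nabla\Phi,G\rangle$. Letting $G$ approximate $\nabla\Phi$ proves (15).

Now let $f$ be bounded and Lipschitz. By Lemma 2, $P^L_tf$ has Lipschitz constant at most that of $f$. So for $\lambda>0$ the resolvents $\Phi_L=\int_0^\infty e^{-\lambda t}P_t^Lf\,dt$ are uniformly bounded and Lipschitz. We extend all these functions to $\mathcal H$ with the same bounds. Every subsequence of $\Phi_L$ then has a further subsequence converging pointwise.

The function $\Phi_L$ minimizes $\mathcal E_L(F)+\Pi_L(\lambda F^2-2fF)$. By (14) and (15), any limit minimizes $\mathcal E(F)+\Pi(\lambda F^2-2fF)$. It is therefore the resolvent of $\mathcal E$ applied to $f$.

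Thus the Stieltjes transforms of the spectral measures of $f$ converge, and so do their total masses. The spectral measures converge weakly. By polarization, $\Pi_L(f'P^L_tf)\to\Pi(f'P_tf)$ for all bounded Lipschitz $f'$. The uniform Lipschitz bound and full support now give

$$P^L_tf\to P_tf\quad\text{uniformly on compact sets}, \tag{16}$$

where $P_tf$ denotes the continuous version.

If $H^L(\eta(0))\to H$, the laws at time $t$ are tight. To see this, compare with a copy started from $\Pi_L$ conditioned on a small ball about $H$. Its law stays below a constant multiple of $\Pi_L$, and Lemma 2 keeps the two copies close in mean square. So the limit in (16) is given by a probability kernel. The Markov property and (16) prove part (a).

### C. The relaxation curve

Let $\mu<\infty$, and suppose that initial laws $\lambda_L$ of $H^L$ converge weakly to $\lambda$. We claim that for $t>0$

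$$\|\lambda_LP^L_t-\Pi_L\|_{\rm TV}\to\|\lambda P_t-\Pi\|_{\rm TV},\qquad\lambda P_t\ll\Pi. \tag{17}$$

Fix $\delta>0$. By Lemma 5(a) and (6), there is a multiple $D$ of $a$ such that $P(O(\eta)>D)\le\delta$ at all times after $\delta t\tau$, whatever the initial law. Apply Lemma 7 with $T=t\tau$, $y=1$ and $x$ small. It gives $r>0$ with the following property. If two initial laws are within Prokhorov distance $r$, and one has density bounded uniformly in $L$ with respect to $\Pi_L$, then their distance in total variation at time $t\tau$ is $O(\delta)$ for large $L$.

By full support, there is a bounded Lipschitz probability density $f$ with $f\Pi$ within $r/2$ of $\lambda$. Compare $\lambda_L$ with $f\Pi_L/\Pi_L(f)$. By reversibility, the latter evolves into the law with density $P^L_tf/\Pi_L(f)$. By (16), the distance of this law from $\Pi_L$ converges to that of $(P_tf)\Pi$ from $\Pi$. Total variation is lower semicontinuous under weak convergence, so also $\|\lambda P_t-(P_tf)\Pi\|_{\rm TV}=O(\delta)$. Letting $\delta\to0$ proves (17).

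Every $H$ is a limit of lattice profiles, by (12) and full support. So (17) gives $\liminf d_L(t\tau)\ge d(t)$.

For the converse, take worst initial states along a subsequence attaining the upper limit. By Lemma 5(a), at any positive rescaled time the profile is, with high probability, a stationary profile plus a function of bounded total variation. Bounded sets of such functions are relatively compact in $\mathcal H$, so the laws are tight.

Pass to a subsequence along which the laws at all the times $t/i$, $i\ge2$, converge to limits $\lambda^{(i)}$. The limit at time $t$ is $\lambda^*=\lambda^{(i)}P_{t-t/i}$, for any $i$. By (17), $\lambda^*\ll\Pi$ and

$$\limsup d_L(t\tau)=\|\lambda^*-\Pi\|_{\rm TV}<1 .$$

Since $\lambda^*P_{t/i}=\lambda^{(i)}P_t$, we have $\|\lambda^*P_{t/i}-\Pi\|_{\rm TV}\le d(t)$. Let $i\to\infty$ and use the strong continuity of the semigroup on $L^1(\Pi)$. This gives $\|\lambda^*-\Pi\|_{\rm TV}\le d(t)$, so $d_L(t\tau)\to d(t)<1$.

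If $d(t)$ were zero, $P_t$ would map every function to a constant. This is impossible, because a strongly continuous self-adjoint semigroup is injective. Finally, $d(t)\to0$ by Theorem 1 and the standard bound $d_L(i\,t_{\rm mix})\le2^{-i}$ [15]. This proves Theorem 2. ∎

We close with three questions that these arguments do not settle.

(i) At $n=1$, the bounds of Theorem 1 differ by a logarithm near the threshold. The qualitative picture of Section III suggests that the upper bound is the correct one.

(ii) We have not treated masses far below the critical window. There site $0$ is empty too often for Lemma 4 to bring the discrepancy down to the size of the equilibrium fluctuations.

(iii) Lemma 2 relies on symmetric hopping. The critical dynamics of the driven process for $n<1$, raised in [6], needs a different idea.

## References

[1] L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. **30**, 579 (2002).

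[2] F. Spitzer, Adv. Math. **5**, 246 (1970).

[3] J. Krug and P. A. Ferrari, J. Phys. A **29**, L465 (1996); M. R. Evans, Europhys. Lett. **36**, 13 (1996).

[4] M. Barma and K. Jain, Pramana **58**, 409 (2002), cond-mat/0112113.

[5] M. R. Evans and T. Hanney, J. Phys. A **38**, R195 (2005).

[6] K. Jain and M. Barma, Phys. Rev. Lett. **91**, 135701 (2003).

[7] T. Chakraborty, P. Pradhan and K. Jain, arXiv:2406.01346.

[8] E. D. Andjel, P. A. Ferrari, H. Guiol and C. Landim, Stochastic Process. Appl. **90**, 67 (2000); C. Bahadoran, T. Mountford, K. Ravishankar and E. Saada, arXiv:1801.01654.

[9] B. Morris, Ann. Probab. **34**, 1645 (2006).

[10] H. Lacoin, arXiv:1401.7296 and arXiv:1502.00952.

[11] M. Merle and J. Salez, arXiv:1804.04608; J. Hermon and J. Salez, arXiv:1811.03520.

[12] J. M. Harrison and M. I. Reiman, Ann. Probab. **9**, 302 (1981); H. Chen and A. Mandelbaum, Ann. Probab. **19**, 1463 (1991).

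[13] R. Atar, arXiv:2606.01209.

[14] H. Brézis, in *Contributions to Nonlinear Functional Analysis* (Academic Press, 1971), p. 101.

[15] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (American Mathematical Society, 2017).

[16] D. B. Wilson, Ann. Appl. Probab. **14**, 274 (2004).

[17] L. Ambrosio, G. Savaré and L. Zambotti, Probab. Theory Relat. Fields **145**, 517 (2009).

[18] U. Mosco, J. Funct. Anal. **123**, 368 (1994); K. Kuwae and T. Shioya, Commun. Anal. Geom. **11**, 599 (2003).
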